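\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\IHom}{\underline{Hom}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fmod}[1]{\mathrm{mod}\textrm{-}#1}
\newcommand{\LMod}[1]{#1\textrm{-}\mathrm{Mod}(\cC)}
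\newcommand{\RMod}[1]{\mathrm{Mod}\textrm{-}#1(\cC)}
\newcommand{\BMod}[2]{#1\textrm{-}\mathrm{Mod}\textrm{-}#2(\cC)}

\begin{document}

\title{The balanced tensor product from one endomorphism algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Douglas, Schommer-Pries, and Snyder proved that finite module categories over a finite tensor category have a balanced tensor product, and that it is a category of bimodule objects. We give a short proof. Balanced functors are the functors out of a category that Tambara defined by generators and relations. One adjunction computes the morphisms of that category, and the Eilenberg--Watts argument then identifies the balanced tensor product with the modules over the endomorphism algebra of a single object. The proof uses neither the reconstruction of module categories from algebra objects nor a monadicity theorem.
\end{abstract}

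\maketitle

Module categories over a tensor category $\cC$ can be multiplied, much as modules over a ring can. The product $\cM\boxtimes_\cC\cN$ is the abelian category that receives the universal right exact functor $F$ on $\cM\times\cN$ with coherent isomorphisms $F(m\otimes c,n)\cong F(m,c\otimes n)$. Deligne \cite{Del90} constructed it for $\cC=\Vect$, and Etingof, Nikshych, and Ostrik \cite{ENO10} for fusion categories. For general finite tensor categories, Davydov and Nikshych \cite[\S2.7]{DN13} sketched a construction by module functors, and Douglas, Schommer-Pries, and Snyder \cite{DSPS19} proved the following.

\begin{theorem*}
Let $\cC$ be a finite tensor category, and let $\cM$ and $\cN$ be finite right and left $\cC$-module categories whose actions are right exact in $\cC$. Then $\cM\boxtimes_\cC\cN$ exists and is finite. If $\cM\simeq\LMod{A}$ and $\cN\simeq\RMod{B}$ for algebra objects $A,B\in\cC$, then it is the category $\BMod{A}{B}$ of bimodule objects.
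\end{theorem*}

The shortest earlier proof that we know is due to Kong and Zheng \cite[\S2]{KZ18}, and it follows the same plan as the original. First, both module categories are presented by algebra objects. This is the reconstruction theorem of \cite{Ost03,EO04,EGNO15}, which Kong and Zheng derive from the Barr--Beck theorem. Second, a balanced functor is extended to bimodules by a coequalizer formula. One must then check that the extension gives back the original functor together with its balancing, a verification that both papers leave largely to the reader.

We avoid both steps. The tensor product of modules over a ring is given by generators and relations, and Tambara \cite{Tam01} wrote down the literal analogue for module categories. It is a category $\cT$, in general not abelian, whose objects are pairs $(m,n)$ and whose functors are exactly the balanced functors. The construction is 2-functorial, so it preserves adjunctions, and this gives
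\[
\Hom_\cT\big((m,n),(m',n')\big)\cong\Hom_\cM\big(m,\,m'\otimes\IHom(n,n')\big).
\]
If $p\in\cM$ and $q\in\cN$ are projective generators, this formula and its mirror image show that $\Hom_\cT((p,q),-)$ is finite-dimensional and exact in each variable. The usual proof of the Eilenberg--Watts theorem then yields
\[
\cM\boxtimes_\cC\cN=\fmod{\End_\cT(p,q)}.
\]
Taking $q=B$ in the same argument yields the bimodule category. The comparison maps are natural transformations on $\cT$, so they respect balancings without further checking.

The ingredients are known, and our contribution is the proof assembled from them. The closest work is that of Ara\'ujo, Guu, and Hudson \cite{AGH25}. They describe the morphisms of $\cT$ by a coend, to which the displayed formula is equivalent by the Yoneda lemma. They complete $\cT$ to the Kelly product in general, and to the abelian product in the semisimple case, where they rely on \cite{DSPS19} for existence. Carrying a module adjunction through a relative tensor product is an idea found in \cite[\S4.8.4]{Lur17} and \cite[\S4]{BBJ18}, where it is combined with monadicity. Computing tensor products on projective objects goes back to Deligne \cite[\S5]{Del90} and is used systematically in \cite{BJS21,BH24}.

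Section~\ref{sec:linear} recalls the theorems of Morita and Eilenberg--Watts, with their short proofs. Section~\ref{sec:module} computes the morphisms of $\cT$. Section~\ref{sec:product} proves the theorem in the full form given in \cite{DSPS19}, including its exactness statements and its formula for morphism spaces.

\section{Finite linear categories}\label{sec:linear}

Fix any field $k$. A \emph{$k$-category} is a category enriched in $k$-vector spaces, and all functors are $k$-linear in each variable. A \emph{linear category} is an abelian $k$-category. It is \emph{finite} if it has finite-dimensional morphism spaces, objects of finite length, enough projectives, and finitely many simple objects up to isomorphism. We take finite categories to be small. A \emph{projective generator} is a projective object $P$ such that every object is a quotient of some $P^{\oplus r}$. For a finite-dimensional algebra $E$, we write $\fmod{E}$ for the finite linear category of finite-dimensional right $E$-modules.

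\begin{proposition}[Morita; see {\cite[\S1.8]{EGNO15}}]\label{prop:morita}
Every finite linear category has a projective generator. If a linear category $\cK$ has finite-dimensional morphism spaces and a projective generator $P$, then $\Hom_\cK(P,-)\colon\cK\to\fmod{\End(P)}$ is an equivalence.
\end{proposition}

\begin{proof}
A projective object mapping onto every simple object is a generator, by induction on length. The functor $\Hom_\cK(P,-)$ is exact and is bijective on maps out of $P$. Every object is the cokernel of a map $P^{\oplus r}\to P^{\oplus s}$, so the functor is fully faithful. It is essentially surjective because every module is the cokernel of a map of free modules.
\end{proof}

From now on $\cD$ denotes an additive $k$-category with cokernels, for instance a linear category. A functor into $\cD$ is \emph{right exact} if it preserves cokernels. If a natural transformation between right exact functors is invertible at two objects, then it is invertible at their sum and at the cokernel of any map between them. In particular, it is invertible as soon as it is so at a projective generator.

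Suppose a finite-dimensional algebra $E$ acts on $d\in\cD$. For $V\in\fmod{E}$, define $V\otimes_E d\in\cD$ by
\begin{equation}\label{eq:tensor}
\Hom_\cD(V\otimes_E d,\,d')\cong\Hom_E\big(V,\Hom_\cD(d,d')\big).
\end{equation}
This object exists: if $V$ is the cokernel of $E^{\oplus r}\to E^{\oplus s}$, take the cokernel of the corresponding map $d^{\oplus r}\to d^{\oplus s}$. It is functorial in $V$ and $d$, and right exact in $V$.

Now let $t$ be an object of any $k$-category $\cT$ such that $\Hom_\cT(t,-)$ has finite-dimensional values, and put $E=\End_\cT(t)$. For any functor $F\colon\cT\to\cD$, the algebra $E$ acts on $F(t)$. Under \eqref{eq:tensor}, the effect of $F$ on morphisms becomes a map
\begin{equation}\label{eq:omega}
\omega\colon\Hom_\cT(t,x)\otimes_E F(t)\longrightarrow F(x).
\end{equation}
It is natural in $x$ and in $F$, and it is invertible at $x=t$.

\begin{proposition}[Eilenberg \cite{Eil60}, Watts \cite{Wat60}]\label{prop:EW}
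A right exact functor $G\colon\fmod{E}\to\cD$ is isomorphic to $-\otimes_E G(E)$, naturally in $G$. Between finite linear categories, right exact functors have right adjoints and left exact functors have left adjoints.
\end{proposition}

\begin{proof}
Take $\cT=\fmod{E}$ and $t=E$ in \eqref{eq:omega}. Then $\omega$ is invertible at a projective generator, hence invertible. If $\cD$ is finite, \eqref{eq:tensor} shows that $\Hom_\cD(G(E),-)$ is right adjoint to $G$. For left exact functors pass to opposite categories, which are finite because $(\fmod{E})^\op\simeq\fmod{E^\op}$.
\end{proof}

\section{Module categories and balanced functors}\label{sec:module}

Let $\cC$ be a \emph{finite tensor category}, meaning a finite linear category with a rigid monoidal structure. Its unit need not be simple. Let $\cM$ be a right and $\cN$ a left $\cC$-module category, both finite, with actions right exact in the $\cC$-variable. Module functors are strong, and we suppress associators and unitors. Each statement about left module categories has a mirror image for right module categories, obtained by reversing the tensor product.

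\subsection{Adjoints of module functors}

The action of an object $c\in\cC$ on a module category has both adjoints, given by the two duals of $c$, so it is exact. In particular the tensor product of $\cC$ is exact. We write $c^*$ for the dual such that $c^*\otimes-$ is left adjoint to $c\otimes-$. The next lemma is standard \cite[\S3.3]{EO04}.

\begin{lemma}\label{lem:adjoint}
A right or left adjoint of a module functor is a module functor, in such a way that the unit and counit are module transformations.
\end{lemma}

\begin{proof}
Let $L$ be a module functor with right adjoint $R$ and counit $\varepsilon$. The composite
\[
\Hom(x,c\otimes Ry)\cong\Hom(c^*\otimes x,Ry)\cong\Hom(c^*\otimes Lx,y)\cong\Hom(Lx,c\otimes y)
\]
sends $f$ to $\varepsilon'\circ Lf$, where $\varepsilon'$ is the map $L(c\otimes Ry)\cong c\otimes LRy\to c\otimes y$ induced by $\varepsilon_y$. Thus $\varepsilon'$ has the same universal property as $\varepsilon_{c\otimes y}$, and a unique isomorphism $c\otimes Ry\cong R(c\otimes y)$ carries one to the other. This says that the counit respects the action. Naturality, the pentagon and triangle identities, and the compatibility of the unit are equalities between maps into a value of $R$. In each case the two maps have the same adjunct, by the definition of $\varepsilon'$ and the corresponding property of $L$. For left adjoints, pass to opposite categories.
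\end{proof}

For $n\in\cN$, the functor $-\otimes n\colon\cC\to\cN$ is a right exact module functor. By Proposition~\ref{prop:EW} and Lemma~\ref{lem:adjoint}, it has a right adjoint module functor $\IHom_\cN(n,-)\colon\cN\to\cC$. Likewise $m\otimes-\colon\cC\to\cM$ has a right adjoint module functor $\IHom_\cM(m,-)$.

\subsection{Morphisms in Tambara's category}

A functor $F$ from $\cM\times\cN$ to a $k$-category is \emph{balanced} when it is equipped with natural isomorphisms $\beta_{m,c,n}\colon F(m\otimes c,n)\to F(m,c\otimes n)$ satisfying the pentagon and triangle identities
\[
\beta_{m,c\otimes c',n}=\beta_{m,c,c'\otimes n}\circ\beta_{m\otimes c,c',n},\qquad \beta_{m,1,n}=\id.
\]
A \emph{balanced transformation} is a natural transformation that commutes with $\beta$. No exactness is required yet.

\begin{definition}[Tambara {\cite[\S1]{Tam01}}]
The $k$-category $\cT=\cT(\cM,\cN)$ has as objects the pairs $(m,n)$. Its morphisms are generated by the pairs $(f,g)$ of morphisms of $\cM$ and $\cN$, and by symbols $\beta_{m,c,n}\colon(m\otimes c,n)\to(m,c\otimes n)$ and $\beta_{m,c,n}^{-1}$. The relations say that $\cM\times\cN\to\cT$ is a bilinear functor, that $\beta$ is natural with inverse $\beta^{-1}$, and that the two identities above hold.
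\end{definition}

By construction, a functor out of $\cT$ is the same thing as a balanced functor. Naturality can be tested on generators, so a natural transformation on $\cT$ is the same thing as a balanced transformation. We identify these notions.

A module functor $G\colon\cN\to\cN'$ induces the functor $\cT(\cM,\cN)\to\cT(\cM,\cN')$ given by $(m,n)\mapsto(m,Gn)$, with balancing
\[
(m\otimes c,Gn)\xrightarrow{\ \beta\ }(m,c\otimes Gn)\cong(m,G(c\otimes n)).
\]
Its pentagon and triangle identities follow from those of $\beta$ and $G$, by naturality of $\beta$. A module transformation $\theta$ induces the balanced transformation $(\id,\theta)$. These assignments respect composition, so $\cT(\cM,-)$ is a 2-functor, defined on all module functors whether exact or not.

\begin{lemma}\label{lem:hom}
Let $n\in\cN$, and let $R\colon\cN\to\cC$ be right adjoint to $-\otimes n$ as a module functor, with unit $\eta\colon1\to Rn$. Let $\Psi\colon\cT\to\cM$ be the balanced functor $(m',n')\mapsto m'\otimes Rn'$. Then
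\[
\Hom_\cT\big((m,n),x\big)\longrightarrow\Hom_\cM(m,\Psi x),\qquad f\longmapsto\Psi(f)\circ(m\otimes\eta),
\]
is an isomorphism, natural in $m\in\cM$ and $x\in\cT$.
\end{lemma}

\begin{proof}
The functor $\cT(\cM,\cC)\to\cM$ given by $(m,c)\mapsto m\otimes c$ is an equivalence with inverse $m\mapsto(m,1)$. Indeed, the pentagon identity says that the isomorphisms $\beta_{m,c,1}\colon(m\otimes c,1)\to(m,c)$ are natural on $\cT(\cM,\cC)$. The 2-functor $\cT(\cM,-)$ therefore carries the adjunction $-\otimes n\dashv R$ to an adjunction between $\cM$ and $\cT$. Its left adjoint is $m\mapsto(m,n)$, its right adjoint is $\Psi$, and its unit is $m\otimes\eta$.
\end{proof}

Since $\beta$ is invertible, the definition of $\cT$ is symmetric in $\cM$ and $\cN$. The lemma and its mirror image give
\begin{align}
\Hom_\cT\big((m,n),(m',n')\big)&\cong\Hom_\cM\big(m,\,m'\otimes\IHom_\cN(n,n')\big),\label{eq:left}\\
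\Hom_\cT\big((m,n),(m',n')\big)&\cong\Hom_\cN\big(n,\,\IHom_\cM(m,m')\otimes n'\big).\label{eq:right}
\end{align}
Both are natural in $(m',n')$. The first is also natural in $m$, and the second in $n$.

\section{Constructing the balanced tensor product}\label{sec:product}

Call a functor $\cT\to\cD$ \emph{right exact} if it is right exact in each of the variables $m$ and $n$.

\begin{definition}
A \emph{balanced tensor product} is a linear category $\cM\boxtimes_\cC\cN$ with a right exact functor $\boxtimes_\cC\colon\cT\to\cM\boxtimes_\cC\cN$ having the following property. For every $\cD$, composition with $\boxtimes_\cC$ is an equivalence from right exact functors $\cM\boxtimes_\cC\cN\to\cD$ to right exact functors $\cT\to\cD$.
\end{definition}

Restricting to abelian $\cD$ gives the definition in \cite{DSPS19}. Because we allow every additive $\cD$ with cokernels, the theorem below also contains the observation made there that the product agrees with the balanced Kelly product.

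\begin{theorem}[{\cite[Thm.~3.3]{DSPS19}}]\label{thm:main}
Let $\cC$ be a finite tensor category, and let $\cM$ and $\cN$ be finite right and left $\cC$-module categories whose actions are right exact in $\cC$.
\begin{enumerate}
\item There is a balanced tensor product $\cM\boxtimes_\cC\cN$, and it is finite.
\item If $\cM=\LMod{A}$ and $\cN=\RMod{B}$, then $(m,n)\mapsto m\otimes n$ exhibits $\BMod{A}{B}$ as $\cM\boxtimes_\cC\cN$.
\item The functor $\boxtimes_\cC$ is exact in each variable, and
\[
\Hom(m\boxtimes_\cC n,\,m'\boxtimes_\cC n')\cong\Hom_\cC\big(1,\IHom_\cM(m,m')\otimes\IHom_\cN(n,n')\big).
\]
\item If $F_0\colon\cM\to\cM'$ and $F_1\colon\cN\to\cN'$ are exact module functors between such module categories, then the induced functor $F_0\boxtimes_\cC F_1\colon\cM\boxtimes_\cC\cN\to\cM'\boxtimes_\cC\cN'$ is exact.
\end{enumerate}
\end{theorem}

The first three parts come from one criterion, which is Proposition~\ref{prop:EW} in two variables.

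\begin{proposition}\label{prop:criterion}
Let $p$ be a projective generator of $\cM$, and let $q\in\cN$ be such that every object of $\cN$ is a quotient of some $c\otimes q$. Put $t=(p,q)$, $E=\End_\cT(t)$, and $h=\Hom_\cT(t,-)$.
\begin{enumerate}
\item[(a)] A natural transformation between right exact functors $\cT\to\cD$ is invertible if it is invertible at $t$.
\item[(b)] If $h$ has finite-dimensional values and is right exact, then $h\colon\cT\to\fmod{E}$ is a balanced tensor product.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The transformation is invertible at every $(m,q)$, because $p$ is a projective generator. Hence it is invertible at $(m,c\otimes q)\cong(m\otimes c,q)$. Every $n$ is the cokernel of a map $c'\otimes q\to c\otimes q$, so it is invertible at $(m,n)$.

(b) For a right exact functor $F\colon\cT\to\cD$, put $\overline F=-\otimes_E F(t)$. The map $\omega\colon\overline F\circ h\to F$ of \eqref{eq:omega} is invertible by (a). For a right exact functor $G\colon\fmod{E}\to\cD$, we have $\overline{G\circ h}=-\otimes_E G(E)\cong G$ by Proposition~\ref{prop:EW}. These isomorphisms are natural in $F$ and $G$, so $F\mapsto\overline F$ is inverse to composition with $h$.
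\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a projective generator $p$ of $\cM$.

(1) Let $q$ be a projective generator of $\cN$. It meets the hypothesis of Proposition~\ref{prop:criterion}, since $q^{\oplus r}\cong1^{\oplus r}\otimes q$. By \eqref{eq:left} and \eqref{eq:right},
\[
h(m,n)\cong\Hom_\cM\big(p,\,m\otimes\IHom_\cN(q,n)\big)\cong\Hom_\cN\big(q,\,\IHom_\cM(p,m)\otimes n\big).
\]
The first expression is finite-dimensional and exact in $m$, and the second is exact in $n$. So $h\colon\cT\to\fmod{E}$ is a balanced tensor product.

(2) This time take $q=B$, which is allowed because each $n$ is a quotient of $n\otimes B$. Put $\cK=\BMod{A}{B}$. As the tensor product of $\cC$ is exact, $\cK$ is a linear category with kernels and cokernels formed in $\cC$. The functor $S\colon\cT\to\cK$ given by $(m,n)\mapsto m\otimes n$, balanced by the associator, is exact in each variable. Let $U\colon\cK\to\cM$ forget the action of $B$; its left adjoint is $-\otimes B$.

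In Lemma~\ref{lem:hom} take $n=B$, with $R$ the forgetful functor and $\eta$ the unit of $B$. Then $\Psi=US$, and the isomorphism of the lemma is the composite
\[
\Hom_\cT(t,x)\xrightarrow{\ S\ }\Hom_\cK(p\otimes B,Sx)\cong\Hom_\cM(p,USx).
\]
Thus $S$ is bijective on maps out of $t$, and in particular $E\cong\End_\cK(p\otimes B)$. The object $p\otimes B$ is projective because $U$ is exact. It is a generator because every bimodule $X$ is a quotient of $UX\otimes B$. By Proposition~\ref{prop:morita}, $\Hom_\cK(p\otimes B,-)$ is an equivalence $\cK\simeq\fmod{E}$, and we have just seen that it carries $S$ to $h$. Hence $h$ is finite-dimensional and right exact, and Proposition~\ref{prop:criterion}(b) shows that $S$ is a balanced tensor product.

(3) Use the model $\boxtimes_\cC=h$ from (1), where exactness was proved. Fix $y\in\cT$ and regard
\[
h\colon\Hom_\cT(x,y)\longrightarrow\Hom_E(hx,hy)
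\]
as a natural transformation between functors of $x$ with values in $\cD=\Vect^\op$. Both functors are right exact: the first by \eqref{eq:left} and \eqref{eq:right}, the second because $h$ is. The map is bijective at $x=t$, hence everywhere by Proposition~\ref{prop:criterion}(a). So the morphism space in (3) is given by \eqref{eq:left}. Finally, $\IHom_\cM(m,-)$ is a module functor, so
\[
\Hom_\cM(m,m'\otimes c)\cong\Hom_\cC\big(1,\IHom_\cM(m,m'\otimes c)\big)\cong\Hom_\cC\big(1,\IHom_\cM(m,m')\otimes c\big).
\]
Take $c=\IHom_\cN(n,n')$.

(4) By Proposition~\ref{prop:EW} and Lemma~\ref{lem:adjoint}, $F_0$ and $F_1$ have left adjoint module functors $L_0$ and $L_1$, which are right exact. The universal property makes $\boxtimes_\cC$ pseudofunctorial for right exact module functors and module transformations, so $L_0\boxtimes_\cC L_1$ is left adjoint to $F_0\boxtimes_\cC F_1$. The latter is therefore left exact, and it is right exact by construction.
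\end{proof}

\begin{remark}
The coequalizer formula of \cite{DSPS19} has to work around the fact that the free presentation of a bimodule uses maps that do not come from $\cM\times\cN$. They do come from $\cT$: the proof of (3) shows that $\cT$ embeds fully faithfully in $\cM\boxtimes_\cC\cN$. For part (2) alone, with $A$ and $B$ given and the coherence checks granted, the coequalizer argument is also short, and it applies to categories without projectives \cite[Thm.~2.2.3]{KZ18}, as ours does not. The saving here is that those checks disappear, and that the argument for (2) also proves existence and finiteness without any algebra objects.
\end{remark}

\begin{remark}
Algebras as in (2) always exist \cite[Cor.~7.10.5]{EGNO15}. We have not used this, but it follows quickly from Proposition~\ref{prop:morita} and Lemma~\ref{lem:adjoint}. Let $P\in\cC$ and $q\in\cN$ be projective generators, and put $R=\IHom_\cN(q,-)$ and $B=Rq$. The monad of the module adjunction $-\otimes q\dashv R$ is $-\otimes B$. This makes $B$ an algebra and lifts $R$ to a module functor $\widetilde R\colon\cN\to\RMod{B}$. The object $P\otimes q$ is projective because $P\otimes-$ has an exact right adjoint, and it is a generator because $1$ is a quotient of some $P^{\oplus r}$. Its image $P\otimes B$ is a projective generator of $\RMod{B}$. On maps out of $P\otimes q$, the functor $\widetilde R$ is the bijection
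\[
\Hom_\cN(P\otimes q,n)\cong\Hom_\cC(P,Rn)\cong\Hom_B(P\otimes B,\widetilde Rn).
\]
Proposition~\ref{prop:morita}, applied to both categories, shows that $\widetilde R$ is an equivalence. The mirror argument gives $A$.
\end{remark}

\begin{example}
Let $\cC$ be the category of finite-dimensional vector spaces graded by a finite group $\Gamma$, acting on $\cM=\cN=\Vect$ by forgetting the grading. Take $p=q=k$. Then $\IHom_\cN(k,k)$ is one-dimensional in each degree, and by Lemma~\ref{lem:hom} the maps $\beta_g=\beta_{k,k_g,k}$ form a basis of $E$. The pentagon identity reads $\beta_{gg'}=\beta_g\beta_{g'}$. So $E=k[\Gamma]$, and $\Vect\boxtimes_\cC\Vect$ is the category of finite-dimensional representations of $\Gamma$.
\end{example}

\end{document}
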